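# Deciding tractability of ontologies with inverse roles

Claude

*Autonomous unpublished manuscript*

## Abstract

An ontology is tractable if every conjunctive query can be evaluated with respect to it in time polynomial in the data. For the standard expressive description logics, and unless P = NP, tractability requires every consistent database to have a universal model, that is, a model that maps homomorphically into all the others. This is a primality condition, much like the one that singles out characteristic formulae in modal logics.

This paper proves that both tractability and the existence of universal models are decidable for $\mathcal{ALCHI}$ ontologies of arbitrary depth. The main difficulty comes from inverse roles, which let homomorphisms move both up and down in tree-shaped models. We show that universal models are nonetheless regular. Up to homomorphic equivalence, each consists of the database and of trees drawn from a finite set that can be computed from the ontology. A pairwise test for primality then applies.

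We also show that decidability does not survive disjunctions of ontologies. Unless P = NP, tractability is undecidable for Boolean combinations of $\mathcal{ALCHI}$ axioms, and hence for the guarded fragment with two variables.

## 1 Introduction

In ontology-mediated querying, a database is combined with a logical theory, and the answers to a query are those that hold in every model of the two. For expressive description logics, computing these answers is coNP-hard in the size of the data [2]. That bound concerns the worst ontology in a language, and says little about any particular one. Lutz and Wolter [16] therefore proposed to classify individual ontologies, calling one tractable if all conjunctive queries can be evaluated with respect to it in polynomial time.

Their analysis rests on *materializability*, the existence of a universal model over every consistent database. Ontologies without this property are coNP-hard. Materializable ones may still be hard, since they can encode constraint satisfaction problems (CSPs). For $\mathcal{ALCI}$, the results of [16] and the CSP dichotomy theorem [8, 22] imply that every ontology is either tractable or coNP-hard.

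Can one tell which of the two holds? For an ontology and a single atomic query, the question reduces to one about finitely many CSP templates [4]. Tractability of an ontology, however, concerns infinitely many queries. It is undecidable in the presence of functional roles [16]. Hernich, Lutz, Papacchini and Wolter [13] proved it ExpTime-complete for $\mathcal{ALCHIQ}$ ontologies of quantifier depth one, and decidable for a related guarded logic of depth one. Already for $\mathcal{ALC}$ ontologies of depth two they proved NExpTime-hardness, and they left decidability open.

This paper answers the question for ontologies of arbitrary depth with inverse roles and role inclusions, and for the guarded fragment.

Our starting point comes from concurrency theory. There, a formula is characteristic for a process when it has a least model in a behavioural preorder, which amounts to being satisfiable and prime [7, 1]. Aceto, Achilleos, Chalki and Ingólfsdóttir [1] decide primality in simulation logics by three observations:

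1. A finite set of candidate models has a least element as soon as every *pair* has a lower bound in the set.
2. A conjunction entails $\langle a\rangle\psi$ only if one conjunct does, because the conjuncts can be satisfied independently.
3. Subformulae that cannot be prime may be deleted, provided that one then checks that the remainder implies the original formula.

A universal model is a least model in the homomorphism preorder, and we use all three ideas, although no theorem of [1] applies directly. There are two obstacles. Our candidate models are infinite in number, so pairwise lower bounds need not yield a least model. Moreover, simulations only move forwards, whereas with inverse roles a homomorphism can send a long branch back along itself or into another branch. Products of regular trees can then encode runs of counter machines, so common lower bounds cannot simply be computed.

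We overcome both obstacles by first studying *minimal* models in place of least ones. A version of the second observation shows that minimality is certified by a local fixed-point condition. Rabin's theorem then yields a finite set of regular trees from which all universal models can be assembled (Theorem 12). Over this finite set, the pairwise test characterizes materializability, and a variant with four-tuples characterizes tractability. Both tests are decidable (Theorem 17). Finally, we prove that tractability is undecidable once disjunctions of ontologies are allowed, a setting in which it no longer implies primality (Theorem 18).

Table 1 places these results among the earlier ones. The more technical proofs are in the appendices.

## 2 Preliminaries

A *role* is a role name $r$ or its inverse $r^-$. Concepts are given by the grammar

$$C ::= \top \mid A \mid \neg C \mid C\sqcap C \mid \exists r.C,$$

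where $A$ is a concept name and $r$ is a role. An $\mathcal{ALCHI}$ *TBox* $T$ is a finite set of concept inclusions $C\sqsubseteq C'$ and role inclusions $r\sqsubseteq s$, with the usual semantics [2]. We write $\sqsubseteq^*$ for the reflexive and transitive closure of the role inclusions and their inverses.

A *database* $D$ is a finite structure. A *model of $T$ and $D$* is a model of $T$ that contains the elements and facts of $D$. A homomorphism is *over $D$* if it fixes each element of $D$. An answer to a conjunctive query (CQ), or to a union of such queries (UCQ), is *certain* if it holds in every model of $T$ and $D$. *Evaluating* a fixed query means deciding, given $D$ and a tuple, whether the tuple is a certain answer.

**Definition 1 ([16, 13]).** An ontology $T$ is *tractable* if every CQ can be evaluated in polynomial time, and *coNP-hard* if evaluating some CQ is coNP-hard. A model of $T$ and $D$ is *universal* if it maps over $D$ to every model of $T$ and $D$. The ontology is *materializable* if every database that has a model has a universal one.

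Materializability is defined in [13] through query answers, and shown there to agree with Definition 1 for a class that includes $\mathcal{ALCHI}$.

**Proposition 2 ([13]).** *An $\mathcal{ALCHI}$ TBox is coNP-hard if it is not materializable, or if evaluating some UCQ is coNP-hard.*

**Example 3.** Let $C=\exists r.(B\sqcap(\exists r^-.E\sqcup\exists r^-.E'))$. The TBox $\{A\sqsubseteq C\}$ is not materializable. Indeed, over $\{A(a)\}$ every model satisfies $\exists r.\exists r^-.E$ or $\exists r.\exists r^-.E'$ at $a$, but neither is certain. On the other hand, $\{A\sqcap(E\sqcup E')\sqsubseteq C\}$ is materializable, because the choice made below $a$ can be resolved by returning to $a$.

Until Section 5, we fix a satisfiable TBox $T$; unsatisfiable ones are trivially tractable and materializable. Let $R$ be the set of roles over its signature. Unless stated otherwise, structures use only symbols of $T$ and are closed under its role inclusions. This is harmless: closing a database does not change its models, and facts over other symbols can be added to a universal model afterwards.

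**Trees.** Our trees are rooted, finitely branching and possibly infinite. Nodes carry sets of concept names and edges carry roles. When a tree is read as a structure, an $r$-edge from parent to child belongs to the roles $s$ with $r\sqsubseteq^* s$. A tree is *regular* if it has finitely many subtrees up to isomorphism. If $W$ assigns a tree, or a finite set of trees, to each $a\in D$, then $D[W]$ is obtained by gluing their roots to $a$.

**Definition 4.** A *generator* has a finite set $K$ of states. Each state has a set of concept names and a finite list of *demands* $(r,K')$, with $r\in R$ and $K'\subseteq K$. A tree is *generated from* $\kappa$ if its nodes can be assigned states, with $\kappa$ at the root, so that:

- each node carries exactly the concept names of its state;
- each node has one child for each demand $(r,K')$ of its state, joined by an $r$-edge and assigned a state in $K'$.

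**Types.** Let $\Gamma$ be a finite set of concepts that is closed under subconcepts and contains those of $T$. The *$\Gamma$-type* of an element of a model of $T$ is the set of concepts in $\Gamma$ that it satisfies. The set of $\Gamma$-types is computable, since satisfiability is decidable [2]. We write $t\to_r t'$ if, whenever $r\sqsubseteq^* s$,

- $\exists s.C\in\Gamma$ and $C\in t'$ imply $\exists s.C\in t$, and
- $\exists s^-.C\in\Gamma$ and $C\in t$ imply $\exists s^-.C\in t'$.

The structure $B_\Gamma$ has the $\Gamma$-types as elements. It interprets $A$ as $\{t\mid A\in t\}$ and $r$ as $\to_r$. We omit $\Gamma$ when it consists just of the subconcepts of $T$. A *colouring* of a structure is a homomorphism from it to $B$.

The *type generator* has the types as states. The type $t$ has its own concept names and, for each $\exists r.C\in t$, the demand $(r,\{t'\mid C\in t',\ t\to_r t'\})$. The trees it generates are called *tree models*. A *forest model* of $D$ is a structure $D[W]$ in which each $W_a$ is a tree model and the root states form a colouring of $D$. The following facts are standard.

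**Lemma 5.**

(a) *$B_\Gamma$ is a model of $T$ in which each $t$ has $\Gamma$-type $t$. Sending the elements of a model to their $\Gamma$-types is a homomorphism to $B_\Gamma$.*

(b) *A forest model of $D$ is a model of $T$ and $D$, and the state of each node is its type.*

(c) *Every homomorphism $h$ from $D$ to a model of $T$ extends to a homomorphism from a forest model of $D$ in which each $a\in D$ has the type of $h(a)$.*

(d) *For every homomorphism $f\colon D\to B_\Gamma$, there is a model of $T$ and $D$ in which each $a\in D$ has $\Gamma$-type $f(a)$.*

We use two further results without proof. A $k$-ary *polymorphism* of a structure $S$ is a homomorphism $S^k\to S$. It is *cyclic* if it is invariant under cyclic shifts of its arguments. A four-ary polymorphism is *Siggers* if it satisfies $s(x,y,z,x)=s(y,x,y,z)$. The problem $\mathrm{CSP}(S)$ asks whether a given finite structure maps to $S$.

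**Theorem 6.** *Let $S$ be a finite structure.*

(a) *If $S$ has a Siggers polymorphism, then $\mathrm{CSP}(S)$ is in P* [8, 22, 21, 14].

(b) *If $S$ has no cyclic polymorphism of arity $p$ for some prime $p>|S|$, then $\mathrm{CSP}(S)$ is NP-complete* [3, 9].

**Theorem 7 ([19, 20]).** *Given a monadic second-order (MSO) sentence over labelled trees of a given bounded degree, one can decide whether it has a model and, if so, compute a regular one.*

## 3 Finding universal models: regularity in the presence of inverse roles

We first describe, by finite data, how a tree interacts with the structure around it. We then use that description to replace the trees in a universal model by regular ones.

### 3.1 Absorption

Fix a generator. A state $\kappa$ is *absorbed* at an element $x$ of a structure $M$ if some tree generated from $\kappa$ maps to $M$ with its root sent to $x$. Let $\mathrm{Abs}(M,x)$ be the set of such states. These sets form the greatest family in which $\kappa\in\mathrm{Abs}(M,x)$ implies that

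- the concept names of $\kappa$ hold at $x$, and
- each demand $(r,K')$ of $\kappa$ has an *answer* at $x$: a pair $(y,\kappa')$ with $r(x,y)$ and $\kappa'\in K'\cap\mathrm{Abs}(M,y)$.

A structure $M$ containing $D$ *supports* $D$ if some model of $T$ and $D$ maps to $M$ over $D$. Lemma 5(b) and (c) immediately give the following.

**Lemma 8.** *$M$ supports $D$ iff $D$ has a colouring $f$ with $f(a)\in\mathrm{Abs}(M,a)$ for all $a\in D$, where absorption refers to the type generator.*

For a tree $W$ and $X\subseteq R\times K$, define $\mathrm{Abs}^X(W,\cdot)$ as the same greatest family, except that at the root a demand $(r,K')$ may also be answered by a pair $(r,\kappa')\in X$ with $\kappa'\in K'$. The *rule* of $W$ is the monotone map

$$\varphi_W(X)=\mathrm{Abs}^X(W,\text{root}).$$

For $\gamma\colon D\to 2^K$, let

$$X_\gamma(a)=\{(r,\kappa)\mid r(a,b)\text{ holds in }D\text{ and }\kappa\in\gamma(b),\text{ for some }b\}.$$

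The *greatest solution* of monotone maps $(\varphi_a)_{a\in D}$ is the greatest $\gamma$ with $\gamma(a)=\varphi_a(X_\gamma(a))$ for all $a$.

**Lemma 9.** *Let $M=D[W]$, where each $W_a$ is one tree whose root carries all concept names that hold at $a$ in $M$. The restriction $\gamma$ of $\mathrm{Abs}(M,\cdot)$ to $D$ is the greatest solution of the rules $\varphi_{W_a}$. On $W_a$, the family $\mathrm{Abs}(M,\cdot)$ coincides with $\mathrm{Abs}^{X_\gamma(a)}(W_a,\cdot)$.*

Lemmas 5 and 9 are proved in Appendix A.

### 3.2 Minimal models

In this subsection, absorption refers to the type generator. We begin by deleting the redundant parts of a forest model. What remains, its *core*, need not be a model.

**Lemma 10.** *Every forest model $U$ of $D$ has a substructure $M=D[W]$, with each $W_a$ a top part of the tree of $U$ at $a$, such that $U$ maps to $M$ over $D$ and every endomorphism of $M$ over $D$ is an automorphism.*

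The proof is a compactness argument; see Appendix A.

That minimality of a tree in the homomorphism preorder can be tested locally is familiar from work on gaps and frontiers of finite trees [18, 11]. We need such a test for infinite trees, and obtain it from the conjunction rule of [1]. In a structure $M=D[W]$, let *forces* be the greatest relation between types and nodes such that, if $t$ forces $x$, then

- the concept names that hold at $x$ belong to $t$, and
- for each child $x'$ of $x$, joined to it by an $s$-edge, $t$ has a demand $(r,K')$ with $r\sqsubseteq^* s$ all of whose answers $(y,t')$ at $x$ are such that $y=x'$ and $t'$ forces $x'$.

Thus each child is accounted for by a single demand, which cannot be answered anywhere else.

**Lemma 11.**

(a) *Let $M$ be the core of a universal forest model of $D$. If $f$ is a colouring of $D$ with $f(a)\in\mathrm{Abs}(M,a)$ for all $a$, then $f(a)$ forces $a$ for all $a$.*

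(b) *Let $g$ be a homomorphism over $D$ from a forest model $N$ to a structure $M=D[W]$. If the type in $N$ of each $a\in D$ forces $a$ in $M$, then $M$ maps to $N$ over $D$.*

*Proof.* (a) Let $N$ be a tree model and $g\colon N\to M$ a homomorphism sending the root to $x$. A *section* of $(N,g)$ is a homomorphism $\sigma$ from the subtree of $M$ at $x$ to $N$ that sends root to root and children to children, and satisfies $g\circ\sigma=\mathrm{id}$. Let $S$ be the set of pairs $(t,x)$ such that $t\in\mathrm{Abs}(M,x)$ and every such $(N,g)$ with root type $t$ has a section.

We first show that $S$ satisfies the two conditions that define forcing, and is therefore contained in that relation. Let $(t,x)\in S$. At least one section exists, so the first condition holds. Suppose that the second fails for a child $x'$ joined by an $s$-edge. Then each demand $(r,K')$ of $t$ with $r\sqsubseteq^* s$ has an answer $(y,t')$ with $y\neq x'$ or $(t',x')\notin S$.

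For each of these demands, choose a tree model with root type $t'$ and a homomorphism to $M$ that sends its root to $y$. If $y=x'$, choose them so that they have no section. Answer the remaining demands of $t$ arbitrarily. The choices are independent, so they combine into a pair $(N,g)$ with root type $t$ and root image $x$.

A section of $(N,g)$ would send $x'$ to a child $n$ of the root that was created for a demand with $r\sqsubseteq^* s$. Then $g(n)=x'$, and the section would restrict to a section of the tree chosen at $n$. This is impossible, contradicting $(t,x)\in S$.

It remains to show that $(f(a),a)\in S$. Take any tree model with root type $f(a)$ and any homomorphism from it to $M$ that sends the root to $a$. Choose such a pair for every other element of $D$ as well. Together they give a forest model $N$ and a homomorphism $g\colon N\to M$ over $D$.

Since $M$ is part of a universal model, there is a homomorphism $h\colon M\to N$ over $D$. By Lemma 10, $g\circ h$ is an automorphism. Hence $\sigma=h\circ(g\circ h)^{-1}$ satisfies $g\circ\sigma=\mathrm{id}$. In particular, $\sigma$ is injective and fixes $D$. It therefore sends the children of $a$ to children of $a$. Inductively, it sends children to children, since the only other neighbour of an image node is already the image of the parent. So $\sigma$ restricts to the required section.

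(b) We define a homomorphism $\sigma$ from the top down, maintaining that $g(\sigma(x))=x$ and that the type of $\sigma(x)$ forces $x$. On $D$, let $\sigma$ be the identity. For a child $x'$ of $x$, take the demand given by the definition of forcing. Let $n$ be the child of $\sigma(x)$ created for it, and let $t'$ be the type of $n$. The pair $(g(n),t')$ answers that demand at $x$. Hence $g(n)=x'$ and $t'$ forces $x'$, and we set $\sigma(x')=n$. The definition of forcing ensures that $\sigma$ preserves concept names and roles. ∎

**Theorem 12.** *One can compute from $T$ a finite set $\mathcal P$ of regular trees with the following property. Every universal model of a database $D$ is homomorphically equivalent over $D$ to $D[P]$, for some $P\colon D\to\mathcal P$.*

*Proof.* Consider trees whose degree is at most the number of subconcepts of $T$. The *summary* of such a tree $W$ consists of

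- the concept names at its root;
- its rule $\varphi_W$;
- for each $X$, the set of types that force its root when absorption is given by $\mathrm{Abs}^X(W,\cdot)$ and the pairs in $X$ count as answers at the root that lead to no child.

There are finitely many possible summaries. Absorption and forcing are greatest fixed points of first-order operators on finitely many sets of nodes, so having a given summary is MSO-definable. By Theorem 7, we can compute a regular tree for every summary that occurs. Let $\mathcal P$ consist of these trees.

Suppose that $D$ has a universal model. By Lemma 5(c), it has a universal forest model $U$. Let $M=D[W]$ be the core of $U$, and let $M'=D[P]$, where $P(a)\in\mathcal P$ has the summary of $W_a$. By Lemma 9, the same types are absorbed at each $a\in D$ in $M$ and in $M'$. Consequently, the same types force $a$ in both.

Since $M$ supports $D$, so does $M'$, by Lemma 8. Universality then gives a homomorphism $g\colon U\to M'$ over $D$. The type of each $a\in D$ in $U$ is absorbed at $a$ in $M'$, and hence in $M$. By Lemma 11(a), it forces $a$ in $M$, and hence in $M'$. By Lemma 11(b), $M'$ maps to $U$ over $D$. ∎

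## 4 Deciding tractability of $\mathcal{ALCHI}$ ontologies

We characterize materializability and tractability by two instances of one condition, and then show that this condition is decidable.

For a structure $I$, let $\mathrm{Sq}(I)=I^2$. Let $\mathrm{Sig}(I)$ be the quotient of $I^4$ by the least equivalence that identifies $(x,y,z,x)$ with $(y,x,y,z)$ for all $x,y,z$. A fact holds in the quotient if it holds of some representatives.

Let $F$ be $\mathrm{Sq}$ or $\mathrm{Sig}$. Identified tuples have the same set of components, so each element of $F(I)$ has a well-defined set of *entries* in $I$. Two observations follow directly from the definitions.

- **(E1)** A concept name that holds at $z\in F(I)$ holds at every entry of $z$. If $r(z,z')$ holds and $d$ is an entry of $z$, then $r(d,d')$ holds for some entry $d'$ of $z'$.
- **(E2)** A homomorphism $I\to J$ induces a homomorphism $F(I)\to F(J)$ that maps the entries of an element onto those of its image. If $I$ is an induced substructure of $J$, then $F(I)$ is the substructure of $F(J)$ induced by the elements whose entries lie in $I$.

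Let $\lambda_I(d)$ be the set of trees in $\mathcal P$ that map to $I$ with their root sent to $d$. For a homomorphism $h\colon D\to F(I)$, let $\lambda_h(a)$ be the intersection of the sets $\lambda_I(d)$, where $d$ ranges over the entries of $h(a)$. A structure is *locally finite* if each element has finitely many neighbours.

**Definition 13.** Condition $(\mathrm C_F)$ holds if $D[\lambda_h]$ supports $D$ for every locally finite model $I$ of $T$, every database $D$ and every homomorphism $h\colon D\to F(I)$.

### 4.1 Materializability

The next proof is the pairwise argument of [1], with labellings by members of $\mathcal P$ in place of the disjuncts of a formula.

**Proposition 14.** *$T$ is materializable iff $(\mathrm C_{\mathrm{Sq}})$ holds.*

*Proof.* Suppose that $T$ is materializable, and let $h\colon D\to I^2$. Composing $h$ with either projection gives a homomorphism $D\to I$. So $D$ has a universal model, equivalent to some $D[P]$. By Lemma 5(c), both homomorphisms extend to $D[P]$. Hence $P(a)\in\lambda_h(a)$ for all $a$, and the universal model maps to $D[\lambda_h]$ over $D$.

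Conversely, assume $(\mathrm C_{\mathrm{Sq}})$, and let $D$ have a model. Let $\Lambda$ be the finite, non-empty set of restrictions to $D$ of the maps $\lambda_N$, where $N$ is a forest model of $D$.

Take $\lambda_1,\lambda_2\in\Lambda$, given by $N_1$ and $N_2$. Let $I$ be the disjoint union of these models, and let $h$ send $a$ to the pair of its two copies. By assumption, some forest model $N$ maps over $D$ to $D[\lambda_1\cap\lambda_2]$, which in turn maps to both $N_1$ and $N_2$. Thus the member of $\Lambda$ given by $N$ is pointwise contained in $\lambda_1$ and in $\lambda_2$.

Every pair in $\Lambda$ therefore has a lower bound in $\Lambda$, so $\Lambda$ has a least element $\lambda^*$. Taking $\lambda_1=\lambda_2=\lambda^*$ yields a model that maps to $D[\lambda^*]$. That structure maps to every forest model of $D$, and hence to every model. ∎

### 4.2 Tractability

For $P\in\mathcal P$, let $q_{P,n}$ be the concept, built from $\top$, concept names, $\sqcap$ and $\exists$, that describes $P$ cut off at depth $n$. Let $Q_n=\{q_{P,n}\mid P\in\mathcal P\}$, and let $\Gamma_n$ consist of the subconcepts of $T$ and of the members of $Q_n$. As in [16, 4], we turn types into a template. Let $S_n$ be $B_{\Gamma_n}$ expanded with a unary relation $Y_q=\{t\mid q\notin t\}$ for each $q\in Q_n$.

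**Proposition 15.** *Let $T$ be materializable. If $(\mathrm C_{\mathrm{Sig}})$ holds, then $T$ is tractable. Otherwise, $T$ is coNP-hard.*

*Proof.* **Suppose that $(\mathrm C_{\mathrm{Sig}})$ holds.** Fix $n$, and apply the condition to $I=B_{\Gamma_n}$, $D=\mathrm{Sig}(I)$ and the identity map $h$. We obtain a model $N$ of $T$ and $D$ that maps to $D[\lambda_h]$ over $D$. Let $s(t_1,\dots,t_4)$ be the $\Gamma_n$-type in $N$ of the class of $(t_1,\dots,t_4)$. This is a Siggers polymorphism of $B_{\Gamma_n}$.

We claim that it preserves every $Y_q$. Relate each $z\in D$ to each of its entries $d$. Relate also each node of a tree glued at $z$ to its image under a fixed homomorphism that sends the root to $d$, for each such $d$. By (E1), this relation is a simulation from $D[\lambda_h]$ to $I$ for all roles, inverses included. It therefore preserves $q$. So $q\in s(t_1,\dots,t_4)$ implies $q\in t_i$ for all $i$, which proves the claim.

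By Theorem 6(a), $\mathrm{CSP}(S_n)$ is in P. By Lemma 5, a database $D$ has a model iff it maps to $S_n$, and $q\in Q_n$ is certain at $a$ iff $D\cup\{Y_q(a)\}$ does not map to $S_n$. Both can thus be decided in polynomial time.

Now fix a CQ with $k$ variables, possibly using symbols outside $T$. Choose $m$ such that every subtree of every $P\in\mathcal P$ has a copy rooted at depth at most $m$ in $P$, and put $n=m+k$. If $D$ has no model, all answers are certain. Otherwise, construct $D'$ from $D$ by gluing the cut of $P$ at depth $n$ to $a$ whenever $q_{P,n}$ is certain at $a$. This takes polynomial time.

The structure $D'$ maps to every model over $D$, so its answers are certain. Conversely, a certain answer has a match in the structure $D[P]$ of Theorem 12. A connected component of the query whose image meets $D$ is matched within depth $k$. Any other component is matched inside one tree, and can be moved to within depth $m+k$. Hence the answer also holds in $D'$, and $T$ is tractable.

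**Suppose that $T$ is not coNP-hard.** We derive $(\mathrm C_{\mathrm{Sig}})$. Fix $n$, and regard the $Y_q$ as fresh concept names. By Lemma 5, the Boolean UCQ

$$\bigvee_{q\in Q_n}\exists x\,\big(Y_q(x)\wedge q(x)\big)$$

is certain on a database iff that database does not map to $S_n$. By Proposition 2, $\mathrm{CSP}(S_n)$ is not NP-hard. By Theorem 6(b), $S_n$ has a cyclic polymorphism $c$ of some prime arity $p\geq5$.

Call an operation on $\Gamma_n$-types *decreasing* if every $q\in Q_n$ that belongs to its value belongs to all its arguments. We construct a decreasing Siggers polymorphism of $B_{\Gamma_n}$ in three steps.

First, the database $B_{\Gamma_n}^p$ has a universal model. Let $u(\bar t)$ be the $\Gamma_n$-type of $\bar t$ in it. Then $u$ is a polymorphism of $B_{\Gamma_n}$. It is decreasing, because Lemma 5(d), applied to the $i$-th projection, gives a model in which $\bar t$ has $\Gamma_n$-type $t_i$.

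Second, let $\pi$ be the cyclic shift, and put

$$c'(\bar t)=c\big(u(\bar t),u(\pi\bar t),\dots,u(\pi^{p-1}\bar t)\big).$$

This polymorphism is cyclic. It is decreasing because $u$ is decreasing and $c$ preserves every $Y_q$.

Third, we identify variables as in [14]. Consider the digraph with edges $x\to y$, $y\to x$, $z\to y$ and $x\to z$, numbered 1 to 4. It has cycles of lengths 2 and 3 through $x$. Hence it has a closed walk $i_1,\dots,i_p$ that uses all four edges. Put

$$s(t_1,t_2,t_3,t_4)=c'(t_{i_1},\dots,t_{i_p}).$$

On input $(x,y,z,x)$, the arguments of $c'$ are the sources of the edges along the walk. On input $(y,x,y,z)$, they are the targets. These sequences differ by a cyclic shift, so $s$ is Siggers. It is decreasing, since all four variables occur.

Now let $I$ be a locally finite model and $h\colon D\to\mathrm{Sig}(I)$. Applying $s$ to the $\Gamma_n$-types of the components of $h(a)$ defines a homomorphism $f_n\colon D\to B_{\Gamma_n}$. So $D$ has a universal model, equivalent to some $D[P]$, where $P$ does not depend on $n$.

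The concept $q_{P(a),n}$ is certain at $a$, so it belongs to $f_n(a)$ by Lemma 5(d). As $s$ is decreasing, it holds at every entry of $h(a)$. This is true for all $n$, and $I$ is locally finite, so König's lemma gives $P(a)\in\lambda_h(a)$. Thus the universal model maps to $D[\lambda_h]$ over $D$, as required. ∎

### 4.3 Deciding the two conditions

**Proposition 16.** *Conditions $(\mathrm C_{\mathrm{Sq}})$ and $(\mathrm C_{\mathrm{Sig}})$ are decidable, given $T$.*

A violation of either condition depends on certain trees *not* being absorbed. Failure of a greatest fixed point is certified by natural-number ranks, which only need to be compared with one another. All candidate violations therefore map into one infinite structure that is defined by order comparisons. The condition holds iff this structure has a suitable colouring, and Ramsey's theorem reduces that question to a finite search, as in [5, 15]. The full proof is in Appendix B.

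We can now state the main result.

**Theorem 17.** *There is an algorithm that, given an $\mathcal{ALCHI}$ TBox $T$,*

(a) *decides whether $T$ is materializable, and*

(b) *reports either that $T$ is tractable or that $T$ is coNP-hard, always correctly.*

*Proof.* Compute $\mathcal P$, and decide both conditions by Proposition 16. Part (a) is Proposition 14. For (b), report that $T$ is tractable iff both conditions hold. Correctness follows from Propositions 2, 14 and 15. ∎

| Ontology language | Deciding tractability |
|---|---|
| $\mathcal{ALCHIQ}$, depth one | ExpTime-complete [13] |
| $\mathcal{ALCF}$ | undecidable [16] |
| $\mathcal{ALCI}$ and $\mathcal{ALCHI}$, any depth | **decidable** (Theorem 17); NExpTime-hard [13] |
| Boolean $\mathcal{ALCHI}$ TBoxes, guarded fragment | **undecidable** (Theorem 18) |

**Table 1.** Deciding tractability, assuming P ≠ NP. The entries in bold are proved in this paper.

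## 5 A note on Boolean combinations of axioms

A *Boolean TBox* is a Boolean combination of concept and role inclusions. It is a sentence of the guarded fragment with two variables. Such ontologies can be tractable without being materializable [13], and we show that this makes tractability undecidable. Products of models have been used to encode computations in related undecidability proofs [6, 12]. We abbreviate $\neg(C\sqsubseteq\bot)$ by $C\neq\bot$.

**Theorem 18.** *From a two-counter machine one can compute a Boolean $\mathcal{ALCHI}$ TBox that is tractable if the machine does not halt, and coNP-hard if it does. Hence, unless P = NP, tractability is undecidable for Boolean $\mathcal{ALCHI}$ TBoxes and for the two-variable guarded fragment.*

*Proof.* Halting from zero counters is undecidable [17]. By doubling counter values and splitting each instruction in two, we may assume that every transition changes each counter by $+1$ or $-1$. A transition is blocked if it would make a counter negative. It may also test one counter for zero, in which case it increments that counter. Let $p_0$ and $p_f\ne p_0$ be the initial and halting states.

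We use transitions $\delta$ as role names. Let $H$ consist of the following axioms, for $i\in\{1,2\}$:

- $Z_0\sqsubseteq\mathsf{Start}\sqcap A_{p_0}$, $A_{p_f}\sqsubseteq\mathsf{Halt}$, and $A_p\sqsubseteq\exists\delta.A_{p'}$ for each transition $\delta$ from $p$ to $p'$;
- $Z_i\sqsubseteq\mathsf{Start}\sqcap\mathsf{Halt}\sqcap\exists z_i.N_i$, $N_i\sqsubseteq\mathsf{Halt}\sqcap\exists e_i.N_i$, and $z_i\sqsubseteq e_i$;
- $z_i\sqsubseteq\delta$ if $\delta$ tests counter $i$, $e_i\sqsubseteq\delta$ if $\delta$ increments it without a test, and $e_i^-\sqsubseteq\delta$ if $\delta$ decrements it;
- $v\sqsubseteq\delta$ and $v^-\sqsubseteq\delta$ for every $\delta$.

These axioms are linear existential rules. Hence each database $D$ has a canonical universal model $H(D)$, in which any fixed CQ can be evaluated in time polynomial in $D$ [10].

Let $\mathit{Col}$ consist of $\top\sqsubseteq G_1\sqcup G_2\sqcup G_3$ and $G_j\sqcap\exists E.G_j\sqsubseteq\bot$ for $j=1,2,3$. The Boolean TBox is

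$$O=H\wedge\big(Z_0\neq\bot\ \vee\ Z_1\neq\bot\ \vee\ Z_2\neq\bot\ \vee\ O'\big),$$

where

$$O'=(\mathsf{Start}\sqcap\exists v.\mathsf{Start}\neq\bot)\wedge(\mathsf{Halt}\sqcap\exists v.\mathsf{Halt}\neq\bot)\wedge\mathit{Col}.$$

Let $C_i=H(\{Z_i(a)\})$. The structure $C_0$ is the tree of all paths from $p_0$ in the control graph. The structures $C_1$ and $C_2$ are copies of $\mathbb N$ on which $\delta$ acts as it does on the respective counter.

In the product $C=C_0\times C_1\times C_2$, only $\mathsf{Start}$, $\mathsf{Halt}$ and the roles $\delta$ are non-empty. Each element has at most one incoming edge, and edges increase the depth in $C_0$, so $C$ is a forest. The only $\mathsf{Start}$ element is the triple of roots, and its component consists of the runs of the machine. Thus some component contains both $\mathsf{Start}$ and $\mathsf{Halt}$ iff the machine halts.

Suppose that the machine does not halt. Then $C$ maps to every model of $O$. If $Z_i$ is non-empty, it does so through $C_i$. If $O'$ holds, each component maps, by parity of depth, onto one of the two $v$-edges that $O'$ requires.

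It follows that an answer to a CQ is certain iff every connected component of the query either matches in $H(D)$, or has no answer variables and maps to $C$. Sufficiency is clear. For necessity, use the three models $H(D)\uplus C_i$. A component that does not match in $H(D)$ must have no answer variables and map to each $C_i$, hence to $C$. Whether a component maps to $C$ does not depend on $D$, so $O$ is tractable.

Suppose that the machine halts. Let $q$ be the Boolean path query that spells a halting run, with $\mathsf{Start}$ at its first variable and $\mathsf{Halt}$ at its last. It maps to every $C_i$. Let $D$ be a graph with edge relation $E$.

If $D$ is not 3-colourable, then $O'$ fails in every model, so $q$ is certain. If $D$ is 3-colourable, colour it and add two disjoint $v$-edges, with the labels that $O'$ requires and the roles that $H$ requires. This is a model in which $q$ fails. So evaluating $q$ is coNP-hard. ∎

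Theorem 18 concerns CQs, as in Definition 1. For Boolean TBoxes, unlike ordinary ones, the complexities of CQs and UCQs may differ [13].

## 6 Conclusions

We have shown that materializability and tractability are decidable for $\mathcal{ALCHI}$ ontologies. The proof transfers a pairwise test for primality from simulation logics to ontologies. The transfer is possible because minimality is a local property even when homomorphisms move in both directions, so that universal models are regular whenever they exist. For Boolean combinations of the same axioms, tractability is undecidable.

Several questions remain. We have not determined the exact complexity of the problems in Theorem 17, and our algorithm is far from the NExpTime lower bound of [13]. We have also not treated Datalog-rewritability of all queries. Finally, our results leave open the part of the guarded fragment that is invariant under disjoint unions. With relations of higher arity, tree-like models need not be locally finite, and the proof of Lemma 10 no longer applies.

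## A Types, absorption and cores

**Proof of Lemma 5.** The relation $\to_r$ is the converse of $\to_{r^-}$, and is contained in $\to_s$ when $r\sqsubseteq^* s$. It holds between the $\Gamma$-types of any $r$-related elements of a model.

Both in $B_\Gamma$ and in a forest model, $r$-related elements have labels related by $\to_r$. Moreover, whenever $\exists r.C$ belongs to the label of an element, $C$ belongs to the label of an $r$-neighbour. By induction on concepts, each element satisfies exactly the concepts in its label. Every label is realized in a model of $T$, so the concept inclusions hold. This proves (a) and (b).

For (c), construct the forest from the top down. For a node with image $d$ and each $\exists r.C$ in the type of $d$, choose an $r$-neighbour of $d$ that satisfies $C$, and add a child with that image and its type. The same construction with $\Gamma$-types, applied to $f\colon D\to B_\Gamma$, proves (d). ∎

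**Proof of Lemma 9.** Let $\gamma^*$ be the greatest solution. The families $\mathrm{Abs}^{X_{\gamma^*}(a)}(W_a,\cdot)$ take the values $\gamma^*(a)$ at the roots. Together they satisfy the conditions that define absorption in $M$, so they are contained in $\mathrm{Abs}(M,\cdot)$. In particular, $\gamma^*\subseteq\gamma$.

Conversely, the restriction of $\mathrm{Abs}(M,\cdot)$ to $W_a$ satisfies the conditions that define $\mathrm{Abs}^{X_\gamma(a)}(W_a,\cdot)$, and so is contained in that family. Thus $\gamma(a)\subseteq\varphi_{W_a}(X_\gamma(a))$ for all $a$, which gives $\gamma\subseteq\gamma^*$. Both claims follow. ∎

**Proof of Lemma 10.** Let $U_k$ be the finite set of elements at distance at most $k$ from $D$. Homomorphisms over $D$ do not increase this distance. Consider the induced substructures of $U$ that contain $D$ and to which $U$ maps over $D$.

For any chain of them and any $k$, some member agrees with the intersection of the chain on $U_k$. So $U_k$ maps to the intersection for every $k$, and by König's lemma so does $U$. By Zorn's lemma, there is a minimal such substructure $M$. By minimality, $M$ is the image of $U$. Each of its elements is therefore connected to $D$ within $M$, so $M$ has the stated form.

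Let $g$ be an endomorphism of $M$ over $D$. It maps each finite set $M\cap U_k$ into itself. Hence the powers $g^{n!}$ converge pointwise to an idempotent endomorphism $e$. Since $U$ maps to the image of $e$, minimality implies that $e$ is surjective, and thus the identity. So $g$ permutes each $M\cap U_k$, with a power of $g$ as its inverse there. It is therefore an automorphism. ∎

## B Deciding the two conditions

### B.1 Rankings

Let $\varphi\colon2^{R\times K}\to2^K$ be monotone. A *ranking* for $\varphi$ is a pair of maps $\rho\colon K\to\mathbb N\cup\{\infty\}$ and $\eta\colon R\times K\to\mathbb N\cup\{\infty\}$ such that, whenever $\rho(\kappa)$ is finite,

$$\kappa\notin\varphi\big(\{(r,\kappa')\mid\eta(r,\kappa')\geq\rho(\kappa)\}\big).$$

Its *bound* is $\{\kappa\mid\rho(\kappa)=\infty\}$. It is *$r$-compatible* with a ranking $(\rho',\eta')$ if $\eta(s,\kappa)\geq\rho'(\kappa)$ and $\eta'(s^-,\kappa)\geq\rho(\kappa)$ for all $\kappa$ and all $s$ with $r\sqsubseteq^* s$.

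A family of rankings for maps $(\varphi_a)_{a\in D}$ is *coherent* if the ranking at $a$ is $r$-compatible with the ranking at $b$ whenever $r(a,b)$ holds.

**Lemma 19.** *Let $\gamma$ be the greatest solution of $(\varphi_a)_{a\in D}$.*

(a) *In every coherent family, the bound at $a$ contains $\gamma(a)$, for all $a$.*

(b) *In some coherent family, the bound at $a$ equals $\gamma(a)$, for all $a$.*

*Proof.* (a) Otherwise, choose $a$ and $\kappa\in\gamma(a)$ with $\rho_a(\kappa)$ finite and least possible. Each $(r,\kappa')\in X_\gamma(a)$ comes from an $r$-neighbour $b$ with $\kappa'\in\gamma(b)$. Hence

$$\eta_a(r,\kappa')\geq\rho_b(\kappa')\geq\rho_a(\kappa).$$

Since $\kappa\in\varphi_a(X_\gamma(a))$ and $\varphi_a$ is monotone, this contradicts the definition of a ranking.

(b) Let $\gamma_0(a)=K$ and $\gamma_{n+1}(a)=\varphi_a(X_{\gamma_n}(a))$. This sequence decreases and, since $D$ is finite, reaches $\gamma$. Let $\rho_a(\kappa)$ be the least $n$ with $\kappa\notin\gamma_n(a)$, or $\infty$ if there is none. Let $\eta_a(r,\kappa)$ be the maximum of $\rho_b(\kappa)$ over the $r$-neighbours $b$ of $a$, or $0$ if there are none.

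If $\rho_a(\kappa)=n$ is finite, then $n\geq1$ and $\{(r,\kappa')\mid\eta_a(r,\kappa')\geq n\}=X_{\gamma_{n-1}}(a)$. The image of this set under $\varphi_a$ is $\gamma_n(a)$, which omits $\kappa$. So these are rankings, and they are coherent by construction. ∎

### B.2 Proof of Proposition 16

**Step 1: one structure in place of all models.** Let $G_{\mathcal P}$ be the generator whose states are the subtrees of members of $\mathcal P$, with one demand $(r,\{P'\})$ for each $r$-child $P'$ of a state. For this generator, $\lambda_I(d)=\mathcal P\cap\mathrm{Abs}(I,d)$.

A *sketch* is a pair $(t,\varphi)$, where $\varphi$ is the $G_{\mathcal P}$-rule of some tree model with root type $t$. The set of sketches is finite, and computable by Theorem 7.

Let $\mathbb E$ be the structure whose elements consist of a sketch $(t,\varphi)$ and a ranking for $\varphi$. Such an element satisfies the concept names in $t$. Two elements are $r$-related if their types are related by $\to_r$ and their rankings are $r$-compatible. Let $\mu(e)$ be the set of members of $\mathcal P$ in the bound of $e$. For $z\in F(\mathbb E)$, let $\mu(z)$ be the intersection of the sets $\mu(e)$ over its entries.

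**Claim 1.** *$(\mathrm C_F)$ holds iff $D[\mu\circ h]$ supports $D$ for every database $D$ and every homomorphism $h\colon D\to F(\mathbb E)$.*

Assume $(\mathrm C_F)$, and let $h\colon D\to F(\mathbb E)$. Let $E$ be the finite substructure of $\mathbb E$ induced by the entries of the image of $h$. Glue to each $e\in E$ a tree model that realizes its sketch. This gives a forest model $I$ of $E$. By Lemmas 9 and 19(a), $\lambda_I(e)\subseteq\mu(e)$ for $e\in E$. By (E2), $h$ is also a homomorphism to $F(I)$, and $\lambda_h(a)\subseteq\mu(h(a))$. Since $D[\lambda_h]$ supports $D$, so does $D[\mu\circ h]$.

Conversely, let $I$ be a model of $T$ and $h\colon D\to F(I)$. Let $E$ be the finite substructure of $I$ induced by the entries of the image of $h$. By Lemma 5(c), some forest model $I'$ of $E$ maps to $I$ over $E$. Its trees assign a sketch to each element of $E$. Together with the rankings of Lemma 19(b), these sketches define a homomorphism $j\colon E\to\mathbb E$ with

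$$\mu(j(d))=\lambda_{I'}(d)\subseteq\lambda_I(d).$$

By (E2), $h$ and $j$ induce a homomorphism $h'\colon D\to F(\mathbb E)$ with $\mu(h'(a))\subseteq\lambda_h(a)$. Since $D[\mu\circ h']$ supports $D$, so does $D[\lambda_h]$. This proves Claim 1.

**Step 2: one structure in place of all databases.** Let $z\in F(\mathbb E)$, and let $L$ be a set of concept names that hold at $z$. Glue the trees in $\mu(z)$ at a common root, and add $L$ to its label. Let $\psi_{z,L}$ be the rule of the resulting tree for the type generator. This tree is regular, so the rule is computable from $\mu(z)$ and $L$.

Let $\mathbb D$ be the structure whose elements consist of such a pair $(z,L)$ and a ranking for $\psi_{z,L}$. Such an element satisfies the concept names in $L$. Two elements are $r$-related if their first components are $r$-related in $F(\mathbb E)$ and their rankings are $r$-compatible. A colouring of a substructure of $\mathbb D$ is *good* if the colour of each element belongs to its bound.

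**Claim 2.** *$(\mathrm C_F)$ holds iff $\mathbb D$ has a good colouring.*

Assume $(\mathrm C_F)$. Let $D$ be a finite induced substructure of $\mathbb D$, and let $h$ be its projection to $F(\mathbb E)$. By Claim 1 and Lemma 8, $D$ has a colouring whose colours are absorbed in $D[\mu\circ h]$. By Lemmas 9 and 19(a), it is good. There are finitely many types, so compactness gives a good colouring of $\mathbb D$.

Conversely, let $h\colon D\to F(\mathbb E)$. Send each $a\in D$ to the element consisting of $h(a)$, the concept names that hold at $a$, and the ranking given by Lemma 19(b). This is a homomorphism $D\to\mathbb D$. By Lemma 9, the bound of the image of $a$ is $\mathrm{Abs}(D[\mu\circ h],a)$. Composing with a good colouring and applying Lemma 8 shows that $D[\mu\circ h]$ supports $D$. Claim 1 now gives $(\mathrm C_F)$, which proves Claim 2.

**Step 3: a finite search.** An element of $\mathbb D$ is given by a tuple representing $z$, the set $L$ and a ranking. Encode it by a *tag* and a tuple in $\mathbb N^\ell$, for a computable $\ell$. The tag comes from a finite set, and records the sketches, $L$, and which ranks are infinite. The tuple lists the finite ranks, padded with repetitions or, if there are none, with arbitrary numbers.

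The concept names and the bound of an element depend only on its tag. Each of the following is decidable, and depends only on the tags and on the relative order of the numbers involved:

- whether a code denotes an element;
- whether two codes denote the same element;
- whether two codes denote $r$-related elements.

For $F=\mathrm{Sig}$, this uses the fact that all representatives of a class have the same entries, so the quotient introduces no new numbers.

Suppose that $\mathbb D$ has a good colouring. By Ramsey's theorem, applied once for each tag and each order type of $\ell$-tuples, there is an infinite set $J\subseteq\mathbb N$ such that the colour of a code with numbers in $J$ depends only on its tag and order type. The increasing bijection $\mathbb N\to J$ preserves all the properties above. Composing with it gives a good colouring that depends only on tags and order types.

There are finitely many assignments of colours to tags and order types. Each requirement on a good colouring involves at most two codes, and hence at most $2\ell$ numbers. An assignment can therefore be checked on the codes whose numbers are below $2\ell$. By Claim 2, trying all assignments decides $(\mathrm C_F)$. ∎
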